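\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Progressions and Threefold Sumsets in Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a set $A$ of integers has positive density, then $A-A$ contains a
sumset $B+B$ where $B$ has positive upper density. We show that it
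need not contain such a sumset $B+B+B$, settling a problem left open
by the work of Bergelson and Ruzsa. The obstruction is the absence of
long arithmetic progressions. For every $\gamma>2/3$ we build a single
set $A$ of positive density such that, for all large $N$, the
progressions in $(A-A)\cap[-N,N]$ have length at most
$\exp((\log N)^\gamma)$. The density of $A$ can be taken arbitrarily
close to $1/2$ by letting $\gamma$ approach $1$. We prove that this
loss, which does not occur in the corresponding finite problem, is
necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Difference sets and sumsets}
When a set $A\subset\Z$ has positive density, its difference set
$A-A=\{a-a'\colon a,a'\in A\}$ has much more structure than $A$
itself. F\o lner~\cite{F} showed that it contains a Bohr neighborhood
of $0$, apart from an exceptional set of upper Banach density zero. In
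particular, it contains the trace of a Bohr set on arbitrarily long
intervals, a property studied by Bergelson, Furstenberg, and
Weiss~\cite{BFW}. The exceptional set cannot be dispensed with:
K\v r\'\i\v z~\cite{K} gave an example in which $A-A$ contains no Bohr
neighborhood of $0$, and Griesmer~\cite{Gri} gave one in which it
contains no Bohr neighborhood of any integer.

Another measure of the structure of $A-A$ is the family of sumsets
that it contains. By a theorem of Bergelson~\cite{B}, there is always
a set $B$ of positive upper density with $B+B\subset A-A$. Are three
summands possible?

This problem was studied by Bergelson and Ruzsa~\cite{BR}. They showed
that its analog in $\Z^3$, with $B\times B\times B$ in place of
$B+B+B$, has a negative answer. They also showed that a sum of dilates
$r_1B+r_2B+r_3B$ is a Bohr neighborhood of $0$ when the $r_i$ are
nonzero and $r_1+r_2+r_3=0$, so that the example of K\v r\'\i\v z rules
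out sumsets of this form. The argument does not apply to $B+B+B$, which
can have unbounded gaps and so need not contain any Bohr set. To our
knowledge this case has remained open. We show
(Theorem~\ref{th:sumsets}) that the answer is negative, for $B+B+B$ and
for every translate of every sum of three or more dilates of $B$.

\subsection{Long progressions}
The finite version of the problem is solved by comparing lengths of
arithmetic progressions. Freiman, Halberstam, and Ruzsa~\cite{FHR}
proved that if $B$ is a dense subset of $[1,N]$, then $B+B+B$ contains
a progression whose length is a power of $N$. For two summands,
Green~\cite{G}, improving on Bourgain~\cite{Bo}, found progressions of
length $\exp(c\sqrt{\log N})$. In the other direction, Ruzsa~\cite{R}
built symmetric subsets of $\Z/p\Z$, of density greater than
$1/2-\varepsilon$, whose sumset has no progression of length
$\exp((\log p)^{2/3+\varepsilon})$.

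The set in Ruzsa's example depends on the scale. In the infinite
problem $A$ is given first, and $B$ can then be concentrated on
whichever scales are most favorable. Thus $A$ has to be a
counterexample at \emph{every} large scale. The constructions
of~\cite{K} and~\cite{Gri} assemble finite examples along a sparse
sequence of scales, and they give no control in between.

Our main result (Theorem~\ref{th:main}) is that a single set of
positive density attains Ruzsa's exponent at all large scales. We also
obtain sets of density close to $1/2$, with an exponent close to $1$.
Here the infinite problem differs from the finite one, since we show
(Theorem~\ref{th:lower}) that the exponent must tend to $1$ as the
density tends to $1/2$.

\subsection{The method}
At a single scale we use the mechanism of Ruzsa's example. Given $d$
frequencies $\theta_i$, consider the integers $n$ such that $n\theta_i$
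is close to $1/2$ modulo $1$ for all indices $i$, with somewhat fewer
than $\sqrt d$ exceptions. Translation by such an $n$ almost reverses
the sign of a typical trigonometric sum with these frequencies. On the
other hand, if the frequencies are random, then every long progression
contains such an $n$. The version of this last fact that we need is
proved in Section~\ref{sec:hitting}.

To pass to a larger scale, we split each frequency into a cluster of
new frequencies, so close together that the earlier scales do not
distinguish them. The limit is the spectral measure of a Gaussian
process, which we study in Section~\ref{sec:gauss}. Gaussian processes
and the repeated splitting of atoms are both familiar tools in the
study of rigidity sequences; see~\cite{BJLR} and~\cite{FT}.

Each splitting makes the process useless over a long range of scales,
on which the old frequencies are no longer accurate and the new ones
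cannot yet be distinguished along a progression. We overcome this by
running several independent processes and splitting them in turn, so
that at each scale some of them are available. The set $A$ is defined
by a vote among their signs, as in the Hamming ball construction
associated with~\cite{K}. This is done in
Section~\ref{sec:construction}. The results on sumsets are deduced in
Section~\ref{sec:sumsets}, and Theorem~\ref{th:lower} is proved in
Section~\ref{sec:lower}.

\section{Definitions and statements of the results}

\subsection{Densities and Bohr sets}

\begin{definition}
Let $\bJ=(J_n\colon n\geq1)$ be a sequence of finite intervals of $\Z$
with $|J_n|\to\infty$. The \emph{upper density of $A\subset\Z$ along
$\bJ$} is
$$
\bar d_\bJ(A)=\limsup_{n\to\infty}\frac{|A\cap J_n|}{|J_n|}\ .
$$
When $J_n=[-n,n]$, we call it the \emph{upper density} of $A$. If in
this case the limit exists, it is the \emph{density} $d(A)$. The
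\emph{upper Banach density} $d^*(A)$ is the supremum of
$\bar d_\bJ(A)$ over all $\bJ$.
\end{definition}

We write $\norm x$ for the distance from the real number $x$ to $\Z$.

\begin{definition}
A subset of $\Z$ is a \emph{Bohr neighborhood} of $n_0\in\Z$ if it
contains
$$
\bigl\{n\in\Z\colon\norm{(n-n_0)\alpha_i}<\rho
\text{ for }1\leq i\leq r\bigr\}
$$
for some $\alpha_1,\dots,\alpha_r\in\R$ and $\rho>0$. A \emph{Bohr set}
is a Bohr neighborhood of some integer.
\end{definition}

We recall that Bohr sets have bounded gaps.

\subsection{Progressions}
A \emph{progression} of length $L$ and difference $q\geq1$ is a set of
integers of the form $\{a,a+q,\dots,a+(L-1)q\}$.

\begin{definition}
For $A\subset\Z$ and $N\geq1$, let $\ell_A(N)$ be the greatest length
of a progression contained in $(A-A)\cap[-N,N]$. We say that $A$
\emph{admits the exponent} $\gamma>0$ if
$$
\ell_A(N)\leq\exp\bigl((\log N)^\gamma\bigr)
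\quad\text{for all sufficiently large }N\ .
$$
\end{definition}

\begin{theorem}
\label{th:main}
\strut
\begin{enumerate}
\item For every $\gamma>2/3$, some set $A\subset\Z$ with $d(A)>0$
admits the exponent $\gamma$.
\item For every $\varepsilon>0$, some set $A\subset\Z$ with
$d(A)>1/2-\varepsilon$ admits an exponent $\gamma<1$.
\end{enumerate}
\end{theorem}

The two parts cannot be combined:

\begin{theorem}
\label{th:lower}
For every $0<\gamma<1$ there exists $\varepsilon>0$ such that no set
$A\subset\Z$ with $d^*(A)>1/2-\varepsilon$ admits the exponent
$\gamma$.
\end{theorem}

\subsection{Sumsets}
For $r\in\Z$ and $B\subset\Z$, we write $rB=\{rb\colon b\in B\}$.

\begin{theorem}
\label{th:sumsets}
For every $\varepsilon>0$ there exist $A\subset\Z$ with
$d(A)>1/2-\varepsilon$ and $\eta>0$ with the following property. Let
$k\geq3$, let $r_1,\dots,r_k$ be nonzero integers, and let $t\in\Z$. If
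$B\subset\Z$ satisfies
\begin{equation}
\label{eq:inclusion}
t+r_1B+\dots+r_kB\subset A-A\ ,
\end{equation}
then $|B\cap[-N,N]|=O\bigl(N/(\log N)^\eta\bigr)$, and so $d(B)=0$.

If $t+B+B+B\subset A-A$, then
$|B\cap[-N,N]|\leq N\exp(-(\log N)^\eta)$ for all sufficiently large
$N$.
\end{theorem}

The constant $1/2$ is optimal, because $A-A=\Z$ when $d(A)>1/2$.

The condition $k\geq3$ is also optimal. It is proved in~\cite{BR} that
if $E\subset\Z^2$ has positive upper density and $p,q$ are integer
polynomials vanishing at $0$, then $p(B)\times q(B)\subset E-E$ for
some $B$ of positive upper density. We apply this to
$E=\{(x,y)\colon x+y\in A\}$. Together with Theorem~\ref{th:sumsets},
it shows that for given nonzero $r_1,\dots,r_k$, the inclusion
$r_1B+\dots+r_kB\subset A-A$ has a solution $B$ of positive upper
density for every $A$ of positive upper density if and only if
$k\leq2$.

It matters that the summands are dense on common intervals, and that
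these intervals are not free to depend on $A$. This is shown by the
next statement, which is a routine consequence of F\o lner's theorem.

\begin{proposition}
\label{prop:positive}
Let $d^*(A)>0$ and $k\geq2$.
\begin{enumerate}
\item There are sets $B_1,\dots,B_k$ of positive upper density with
$B_1+\dots+B_k\subset A-A$.
\item There is a set $B$ with $d^*(B)>0$ such that every sum of $k$
elements of $B$ belongs to $A-A$.
\end{enumerate}
\end{proposition}

\subsection{Short intervals}
Our construction also controls progressions lying arbitrarily far from
the origin, compared with their length.

\begin{theorem}
\label{th:windows}
Let $\varepsilon>0$ and let $\Phi\colon\N\to\N$ be any function. There
exists $A\subset\Z$ with $d(A)>1/2-\varepsilon$ such that, for every
$u>0$ and all sufficiently large $L$, the set
$(A-A)\cap[-\Phi(L),\Phi(L)]$ contains no progression of length $L$ and
difference at most $L^u$.
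\end{theorem}

\begin{corollary}
\label{cor:windows}
Let $\varepsilon>0$, let $f\colon\N\to\N$ tend to infinity, and let
$\bJ$ be a sequence of intervals with $|J_n|\to\infty$. There exists
$A\subset\Z$ with $d(A)>1/2-\varepsilon$ such that:
\begin{enumerate}
\item For every Bohr set $\Lambda$, only finitely many $x\in\N$ satisfy
$$
\Lambda\cap[x,x+f(x)]\subset A-A\ .
$$
\item Every set $B$ satisfying an inclusion~\eqref{eq:inclusion}, with
$k\geq3$ and nonzero $r_i$, has $\bar d_\bJ(B)=0$.
\end{enumerate}
\end{corollary}

The first part strengthens the result of Griesmer quoted in the
introduction. It says that the intervals on which a difference set
contains a Bohr set can grow as slowly as one likes.

By~\cite{G}, no set of positive density admits an exponent less than
$1/2$, and the gap between $1/2$ and $2/3$ is inherited from the finite
results. The next two questions are specific to infinite sets.

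\begin{question}
Does some set of positive density admit every exponent $\gamma>2/3$?
\end{question}

\begin{question}
Let $\gamma(\varepsilon)$ be the infimum of the exponents admitted by
sets of density greater than $1/2-\varepsilon$. At what rate does
$1-\gamma(\varepsilon)$ tend to $0$ with $\varepsilon$?
\end{question}

\section{Preliminaries}

\subsection{Notation}
We write $\T=\R/\Z$ and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. A \emph{step
function of order $d$} is a function $\theta\colon[0,1)\to\R$ that is
constant on each interval $[(i-1)/d,i/d)$, $1\leq i\leq d$. Its
\emph{values} are the $d$ corresponding real numbers, counted with
multiplicity. For $d\geq2$ we set
$$
\kappa(d)=\frac{\sqrt d}{(\log d)^2}\ .
$$
This function tends to infinity and is increasing for large $d$.

\subsection{Progressions in threefold sumsets}
The next lemma is a form of the theorem of~\cite{FHR}. We include the
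standard proof, since we need three different summands.

\begin{lemma}
\label{lem:FHR}
There is a constant $c_0>0$ with the following property. Let
$Y_1,Y_2,Y_3\subset\Z$ each be contained in some interval of $M$
integers and each have at least $\alpha M>0$ elements. Then
$Y_1+Y_2+Y_3$ contains a progression of length at least
$c_0\alpha M^{c_0\alpha^3}$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $6M<p\leq12M$. After translating the sets and
discarding elements, we can assume that they lie in $[0,M)$ and have
the same cardinality $ap$, where $a\geq\alpha/12$. Let $f_i$ be the
indicator function of $Y_i$ in $\Z/p\Z$, let
$\wh f_i(r)=p^{-1}\sum_xf_i(x)e(-rx/p)$, and let
$$
F(x)=\sum_{r\in\Z/p\Z}\wh f_1(r)\wh f_2(r)\wh f_3(r)\,e(rx/p)\ .
$$
This is the normalized convolution of the $f_i$. It is nonnegative, it
is supported on the image of $Y_1+Y_2+Y_3$, and it has mean $a^3$. Fix
$x_0$ with $F(x_0)\geq a^3$.

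Let $\Gamma=\{r\colon|\wh f_1(r)|\geq a^2/4\}$ and $g=|\Gamma|$. By
Parseval's identity, $1\leq g\leq16/a^3$ and
$\sum_r|\wh f_2(r)\wh f_3(r)|\leq a$. If $\norm{ry/p}\leq a/16$ for all
$r\in\Gamma$, then
$$
|F(x_0+y)-F(x_0)|\leq
a\max_r|\wh f_1(r)|\,|e(ry/p)-1|\leq a^3/2\ ,
$$
and so $F(x_0+y)>0$.

The integer $K=\lceil p^{1/g}\rceil-1$ satisfies $K^g<p$ and
$K\geq p^{1/g}/2$. By the pigeonhole principle there is a nonzero
$y\in\Z/p\Z$ with $\norm{ry/p}\leq1/K$ for all $r\in\Gamma$. Thus for
$0\leq j\leq ap^{1/g}/32$, the residue $x_0+jy$ is represented by an
integer $z_j\in Y_1+Y_2+Y_3\subset[0,p/2)$. The integers
$z_{j+1}-2z_j+z_{j-1}$ are multiples of $p$ of absolute value less than
$p$, and so they vanish. Hence the $z_j$, which are distinct, form a
progression, and its length is at least $(a/32)M^{a^3/16}$.
\end{proof}

For equal summands a much better dependence on $\alpha$ was obtained by
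Bloom and Sisask~\cite{BS}, using the method of Kelley and
Meka~\cite{KM}. We use the following weak form of their result, and
only for Theorem~\ref{th:lower} and the last sentence of
Theorem~\ref{th:sumsets}.

\begin{theorem}[\cite{BS}]
\label{th:BS}
There is a constant $C\geq1$ such that if $Y$ is a set of
$\alpha M>0$ elements in an interval of $M$ integers and
$\lambda=\log(3/\alpha)$, then $Y+Y+Y$ contains a progression of length
at least
$$
\exp\Bigl(\frac{\log M}{C\lambda^C}-C\lambda^C\Bigr)\ .
$$
\end{theorem}

\subsection{Progressions in Bohr sets}

\begin{lemma}
\label{lem:Bohr}
For every Bohr set $\Lambda$ there exists $c>0$ such that, for all
sufficiently large $M$ and all $x\in\Z$, the set $\Lambda\cap[x,x+M]$
contains a progression of length at least $M^c$.
\end{lemma}

\begin{proof}
Assume that $\Lambda$ contains every $n$ with
$\norm{(n-n_0)\alpha_i}<2\rho$ for $1\leq i\leq r$, where
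$\rho\leq1/2$. Since Bohr sets have bounded gaps, for large $M$ there
is $n_1\in[x,x+M/2]$ with $\norm{(n_1-n_0)\alpha_i}<\rho$ for all $i$.
Let $K=\lfloor M^{1/(r+1)}\rfloor$. By Dirichlet's theorem there is
$1\leq q\leq K^r$ with $\norm{q\alpha_i}\leq1/K$ for all $i$. The
integers $n_1+jq$ with $0\leq j\leq\rho K$ belong to
$\Lambda\cap[x,x+M]$.
\end{proof}

\subsection{Gaussian processes}
\label{subsec:gauss}
We regard the complex space $L^2[0,1)$ as a real Hilbert space, with
inner product $\operatorname{Re}\int f\bar g$. Choose an orthonormal
basis $(f_i)$ and independent standard real Gaussian variables $G_i$,
and set $W(f)=\sum_i\langle f,f_i\rangle G_i$. The map $W$ is
$\R$-linear, and the variables $W(f)$ form a centered Gaussian family
with covariance $\operatorname{Re}\int f\bar g$.

To a measurable function $\theta\colon[0,1)\to\R$ we associate the
process
$$
X_n=W\bigl(e(n\theta)\bigr)\ ,\quad n\in\Z\ .
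$$
The covariance of $X_n$ and $X_{n'}$ is
$\int_0^1\cos\bigl(2\pi(n-n')\theta(y)\bigr)\,dy$. Hence the process is
stationary and each $X_n$ is a standard Gaussian variable.

\section{A process associated to a sequence of step functions}
\label{sec:gauss}

\subsection{The sets $S(\theta,M)$}

\begin{definition}
Let $\theta$ be a step function of order $d\geq2$ and let $M\geq1$. We
write $S(\theta,M)$ for the set of integers $n\in[-M,M]$ such that all
but at most $\kappa(d)$ of the values $\vartheta$ of $\theta$ satisfy
$$
\norm{n\vartheta-1/2}\leq1/d\ .
$$
\end{definition}

The order $d$ is always specified together with $\theta$, and we leave
it out of the notation.

\subsection{Reversal of signs}
If a sequence of step functions converges quickly enough, then a single
process is almost reversed by all the elements of all the corresponding
sets.

\begin{proposition}
\label{prop:reversal}
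For $s\geq1$, let $\theta_s$ be a step function of order $d_s\geq2$ and
let $M_s$ be a positive integer. Assume that for all sufficiently large
$s$,
$$
d_{s+1}\geq2d_s\ ,\quad M_{s+1}\geq2M_s\ ,\quad
\sup|\theta_{s+1}-\theta_s|\leq M_s^{-2}\ .
$$
Let $(X_n)$ be the process associated to $\theta=\lim_s\theta_s$. Then
for every $\tau>0$,
$$
\sum_{s\geq1}\Prob\bigl(|X_0+X_n|>\tau
\text{ for some }n\in S(\theta_s,M_s)\bigr)<\infty\ .
$$
\end{proposition}

\begin{proof}
Let $s$ be large and write $d=d_s$ and $M=M_s$. We have
$$
X_0+X_n=W\bigl(e(n\theta)-e(n\theta_s)\bigr)
+W\bigl(1+e(n\theta_s)\bigr)\ .
$$

Since $\sup|\theta-\theta_s|\leq2M^{-2}$, the first term has standard
deviation at most $4\pi/M$ when $|n|\leq M$. By Chebyshev's inequality,
the probability that its absolute value exceeds $\tau/2$ for some
$|n|\leq M$ is at most
\begin{equation}
\label{eq:first}
(2M+1)\Bigl(\frac{8\pi}{\tau M}\Bigr)^2\ .
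\end{equation}

For the second term, let $I_1,\dots,I_d$ be the intervals on which
$\theta_s$ is constant, and let $\vartheta_1,\dots,\vartheta_d$ be its
values. The $2d$ variables
$$
U_i=\sqrt d\;W(\one_{I_i})\quad\text{and}\quad
V_i=\sqrt d\;W(\sqrt{-1}\,\one_{I_i})
$$
are standard Gaussian variables. They are all bounded by $\log d$ in
absolute value outside an event of probability at most
\begin{equation}
\label{eq:second}
4d\exp\bigl(-(\log d)^2/2\bigr)\ .
\end{equation}
This event does not depend on $n$.

Let $n\in S(\theta_s,M)$ and set $z_i=1+e(n\vartheta_i)$. Then
$|z_i|\leq2\pi/d$ for all but at most $\kappa(d)$ indices, and so
$\sum_i|z_i|\leq2\pi+2\kappa(d)$. Outside the event above,
\begin{align*}
\bigl|W\bigl(1+e(n\theta_s)\bigr)\bigr|
&=\frac1{\sqrt d}\Bigl|\sum_{i=1}^d
(U_i\operatorname{Re}z_i+V_i\operatorname{Im}z_i)\Bigr|\\
&\leq\frac{2\log d}{\sqrt d}\bigl(2\pi+2\kappa(d)\bigr)
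=\frac{4\pi\log d}{\sqrt d}+\frac4{\log d}\ .
\end{align*}
This is at most $\tau/2$ for large $s$. The bounds~\eqref{eq:first}
and~\eqref{eq:second} are $O(1/M_s)$ and $O(1/d_s)$ for fixed $\tau$,
and so they are summable.
\end{proof}

\section{A hitting result}
\label{sec:hitting}

We now show that sets of the type just considered meet all long
progressions when the frequencies are random. The use of random
frequencies for this purpose goes back to~\cite{R}. In our application
each frequency is confined to a short interval prescribed in advance.

\begin{proposition}
\label{prop:hitting}
Let $D\geq5$, $v\geq1$, and $L\geq D^{40D}$ be integers. Let
$\vartheta_1,\dots,\vartheta_D$ be independent random variables, each
uniformly distributed on a real interval of length at least $L^{-1/4}$.
Then, with probability at least $1-L^{-2}$, every progression of length
$L$ and difference at most $L^{v/8-2}$ contains an integer $n$ such that
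$$
\norm{n\vartheta_i-1/2}\leq1/D
$$
for all but at most $v$ indices $i$.
\end{proposition}

The rest of this section is the proof. We set $H=D^4$ and
$\vartheta=(\vartheta_1,\dots,\vartheta_D)$. Since
$4\cdot3^D\leq D^D$ for $D\geq5$, we have
\begin{equation}
\label{eq:H}
4(2H+1)^D\leq D^{5D}\leq L^{1/8}\ .
\end{equation}

\subsection{Counting relations}
Given an integer $q\geq1$, we call a nonzero vector
$h\in\{-H,\dots,H\}^D$ a \emph{$q$-relation} if
$\norm{q\,h\cdot\vartheta}\leq L^{-1/2}$.

If $\vartheta_i$ is uniform on an interval of length
$\delta\geq L^{-1/4}$, then the law of $q\vartheta_i$ modulo $1$ has
density at most
$$
\frac{\lceil q\delta\rceil}{q\delta}\leq1+\frac1\delta\leq2L^{1/4}
$$
with respect to the Haar measure of $\T$.

Fix $v$ linearly independent integer vectors. The matrix having them as
rows has a nonsingular $v\times v$ submatrix, which defines a
surjective, and hence measure preserving, endomorphism of $\T^v$.
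Conditioning on the $\vartheta_i$ corresponding to the other columns,
we see that the $v$ vectors are all $q$-relations with probability at
most $(2L^{1/4})^v(2L^{-1/2})^v$. By~\eqref{eq:H}, the probability that
there exist $v$ linearly independent $q$-relations is at most
$$
\bigl(4(2H+1)^DL^{-1/4}\bigr)^v\leq L^{-v/8}\ .
$$
Summing over $q$, we get that with probability at least $1-L^{-2}$, for
every $1\leq q\leq L^{v/8-2}$ the $q$-relations span a subspace of
$\R^D$ of dimension less than $v$. From now on we assume that this
holds.

\subsection{Averaging along a progression}
Let $P$ be a progression of length $L$ and difference
$q\leq L^{v/8-2}$. There is a set of fewer than $v$ coordinates onto
which the span of the $q$-relations projects injectively. Let $I$ be
the set of the remaining coordinates. Then no $q$-relation is supported
in $I$.

Consider the nonnegative function
$$
F(n)=\prod_{i\in I}\cos^{2H}\bigl(\pi(n\vartheta_i-1/2)\bigr)
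=\sum_ha_h\,e(n\,h\cdot\vartheta)\ ,
$$
where $h$ ranges over the vectors of $\{-H,\dots,H\}^D$ supported in
$I$. By the binomial formula,
$$
\sum_h|a_h|=1\quad\text{and}\quad
a_0=\Bigl(4^{-H}\binom{2H}H\Bigr)^{|I|}\geq(2H+1)^{-D}\ .
$$
A nonzero $h$ in this sum is not a $q$-relation, and so
$$
\Bigl|\frac1L\sum_{n\in P}e(n\,h\cdot\vartheta)\Bigr|
\leq\frac1{2L\norm{q\,h\cdot\vartheta}}\leq L^{-1/2}\ .
$$
Using~\eqref{eq:H}, we deduce that some $n\in P$ satisfies
$$
F(n)\geq(2H+1)^{-D}-L^{-1/2}\geq D^{-5D}\ .
$$
If we had $\norm{n\vartheta_i-1/2}>1/D$ for some $i\in I$, then the
inequality $\cos x\leq\exp(-x^2/2)$ on $[0,\pi/2]$ would give
$$
F(n)\leq\cos^{2H}(\pi/D)\leq\exp(-\pi^2D^2)<D^{-5D}\ .
$$
Thus $\norm{n\vartheta_i-1/2}\leq1/D$ for all $i\in I$, and
Proposition~\ref{prop:hitting} is proved.
\qed

\section{The construction}
\label{sec:construction}

\subsection{Processes taking turns}
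We use $m$ processes, of which $w$ are available at each scale. For
integers $m>w\geq1$, set
$$
\Delta(m,w)=2^{-m}\sum_{i>m-w/2}\binom mi\ .
$$
Then $\Delta(m,1)=2^{-m}$, and $\Delta(m,m-1)\to1/2$ as $m\to\infty$.

\begin{proposition}
\label{prop:construction}
Let $m>w\geq1$, $g=m-w+1$, and $\varepsilon>0$. Let $(d_j)$, $(N_j)$,
$(L_j)$, $j\geq1$, be nondecreasing sequences of positive integers,
where each $d_j\geq2$ is a power of $2$. Assume that for all
sufficiently large $j$,
\begin{gather}
\label{eq:doubling}
d_{j+1}\geq2d_j\ ,\qquad N_{j+1}\geq2N_j\ ,\\
\label{eq:length}
L_j\geq N_{j-g}^8\ ,\qquad L_j\geq(wd_j)^{40wd_j}\ .
\end{gather}
For $j\geq w$, set
$$
v_j=\lfloor\kappa(d_{j-w+1})\rfloor\quad\text{and}\quad
u_j=v_j/8-2\ .
$$
Then there exists $A\subset\Z$ with $d(A)>\Delta(m,w)-\varepsilon$ such
that, for all sufficiently large $j$ and all $L\geq L_j$, the set
$(A-A)\cap[-N_j,N_j]$ contains no progression of length $L$ and
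difference at most $L^{u_j}$.
\end{proposition}

\begin{proof}
\emph{The frequencies.}
For $j\leq0$, set $N_j=1$ and $\theta_j=0$. For $j\geq1$, let $\xi_j$ be
a random step function of order $d_j$, all the values of all these
functions being independent and uniform on $[0,1]$. Define
$$
\theta_j=\theta_{j-m}+N_{j-g}^{-2}\,\xi_j\ .
$$
Since each $d_j$ divides $d_{j+1}$, the function $\theta_j$ is a step
function of order $d_j$. We set
$$
S_j=S(\theta_j,N_{j+w-1})\quad\text{and}\quad
R_j=S_{j-w+1}\cap\dots\cap S_j\ .
$$

Let $j$ be large and $L\geq L_j$, and condition on the functions
$\xi_i$ with $i\leq j-w$. For $j-w<i\leq j$ we have $i-m\leq j-w$, and
so $\theta_{i-m}$ is fixed. Therefore the
$$
D=d_{j-w+1}+\dots+d_j\leq wd_j
$$
values of $\theta_{j-w+1},\dots,\theta_j$ are conditionally
independent, and each is uniform on an interval of length at least
$N_{j-g}^{-2}$. By~\eqref{eq:length}, this length is at least
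$L^{-1/4}$ and $L\geq D^{40D}$. Hence Proposition~\ref{prop:hitting}
applies with $v=v_j$.

Suppose that an integer $n$ provided by that proposition lies in
$[-N_j,N_j]$. For $j-w<i\leq j$ we have $1/D\leq1/d_i$,
$v_j\leq\kappa(d_i)$, and $N_j\leq N_{i+w-1}$. Thus $n\in R_j$.

By~\eqref{eq:doubling} and~\eqref{eq:length}, the series
$\sum_j\sum_{L\geq L_j}L^{-2}$ converges. The Borel--Cantelli lemma
then allows us to fix the functions $\xi_j$ so that, for all
sufficiently large $j$:
\begin{equation}
\label{eq:meets}
\begin{gathered}
\text{$R_j$ meets every progression in $[-N_j,N_j]$}\\
\text{of length $L\geq L_j$ and difference at most $L^{u_j}$.}
\end{gathered}
\end{equation}
From here on, the $\theta_j$, $S_j$, and $R_j$ are not random.

\medskip\noindent\emph{The processes.}
Since $m-g=w-1$, we have
$$
\sup|\theta_{j+m}-\theta_j|\leq N_{j+w-1}^{-2}\ .
$$
Thus for each residue $a$ modulo $m$, the functions $\theta_j$ with
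$j\equiv a$ and the corresponding integers $N_{j+w-1}$ satisfy the
hypotheses of Proposition~\ref{prop:reversal}. Let $(X^a_n)$ be the
process associated to their limit. We take these $m$ processes to be
independent, and write $X^j$ for $X^a$ when $j\equiv a$.

Let $\tau=\varepsilon/(m+1)$. By Proposition~\ref{prop:reversal} there
exists $j_0$ such that
\begin{equation}
\label{eq:j0}
\Prob\bigl(|X^j_0+X^j_n|>\tau
\text{ for some }j\geq j_0\text{ and }n\in S_j\bigr)<\tau\ .
\end{equation}
We call $x\in\Z$ \emph{regular} if $|X^a_x|>\tau$ for every residue
$a$, and $|X^j_x+X^j_{x+n}|\leq\tau$ for every $j\geq j_0$ and every
$n\in S_j$. For such $x$, $j$, and $n$, the numbers $X^j_x$ and
$X^j_{x+n}$ are nonzero and have opposite signs.

\medskip\noindent\emph{The set.}
Let $\nu(x)$ be the number of residues $a$ with $X^a_x>0$, and define
$$
A=\{x\in\Z\colon x\text{ is regular and }\nu(x)>m-w/2\}\ .
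$$
We have $\Prob(\nu(0)>m-w/2)=\Delta(m,w)$, and
$\Prob(|X^a_0|\leq\tau)\leq\tau$ for each $a$. With~\eqref{eq:j0}, this
gives
$$
\Prob(0\in A)>\Delta(m,w)-\varepsilon\ .
$$
The process $(\one_A(x))_{x\in\Z}$ is stationary. By the pointwise
ergodic theorem, $d(A)$ exists almost surely and has expectation
$\Prob(0\in A)$. We fix an outcome for which
$d(A)>\Delta(m,w)-\varepsilon$.

Let $j\geq j_0+w-1$, $n\in R_j$, and $x\in A$. The integers
$j-w+1,\dots,j$ represent $w$ distinct residues $a$, and for each of
them exactly one of $X^a_x$ and $X^a_{x+n}$ is positive. Hence
$$
\nu(x)+\nu(x+n)\leq w+2(m-w)=2m-w\ .
$$
Since $\nu(x)>m-w/2$, we get $\nu(x+n)<m-w/2$, and so $x+n\notin A$.
Thus $R_j$ is disjoint from $A-A$, and the proposition follows
from~\eqref{eq:meets}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $m>w\geq1$ and $g=m-w+1$. Assume that the real numbers $\beta>1$
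and $0<b<c<1$ satisfy
\begin{equation}
\label{eq:parameters}
\beta^{-g}<c\quad\text{and}\quad1-c<\frac b2\,\beta^{1-w}\ .
\end{equation}
We claim that for every $\varepsilon>0$ some set of density greater
than $\Delta(m,w)-\varepsilon$ admits the exponent $c\beta$.

Set $t_j=\exp(\beta^j)$, so that $t_{j+1}=t_j^\beta$. Let
$$
N_j=\lceil\exp t_j\rceil\ ,\qquad L_j=\lceil\exp(t_j^c)\rceil\ ,
$$
and let $d_j$ be the largest power of $2$ not exceeding
$\max(2,t_j^b)$. Condition~\eqref{eq:doubling} holds for large $j$. So
does~\eqref{eq:length}, its first part because $\beta^{-g}<c$ and its
second part because $b<c$. Moreover,
$$
u_j=t_j^{\,b\beta^{1-w}/2+o(1)}\ .
$$
By~\eqref{eq:parameters}, for large $j$ we have $u_j\geq2t_j^{1-c}$,
and hence
$$
L_j^{u_j}\geq\exp(2t_j)\geq2N_j\ .
$$

Let $A$ be given by Proposition~\ref{prop:construction}. A progression
of length $L_j$ in $[-N_j,N_j]$ has difference at most $2N_j$, and so
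$\ell_A(N_j)\leq L_j-1<\exp(t_j^c)$ for large $j$. If
$N_{j-1}<N\leq N_j$, then $t_j=t_{j-1}^\beta<(\log N)^\beta$, and thus
$$
\ell_A(N)\leq\ell_A(N_j)<\exp\bigl((\log N)^{c\beta}\bigr)\ .
$$
This proves the claim, and it remains to choose the parameters.

For part (1), take $w=1$, $b=2/3$, any $c$ with
$2/3<c<\min(\gamma,1)$, and $\beta=\gamma/c$. Choose $m\geq2$ with
$\beta^{-m}<c$. Then~\eqref{eq:parameters} holds, and we obtain a set
of density greater than $2^{-m-1}$ admitting the exponent $\gamma$.

For part (2), take $m\geq20$ with $\Delta(m,m-1)>1/2-\varepsilon/2$,
and set
$$
w=m-1\ ,\quad\beta=1+1/m\ ,\quad c=\beta^{-3/2}\ ,\quad b=1/2\ .
$$
Then $g=2$ and $\beta^{-2}<c$. We also have $b<c$ and
$$
1-c\leq\frac3{2m}<\frac1{12}<\frac{\beta^{2-m}}4\ ,
$$
since $\beta^m<3$. Applying the claim with $\varepsilon/2$, we obtain a
set of density greater than $1/2-\varepsilon$ admitting the exponent
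$\beta^{-1/2}<1$.
\qed

\subsection{Proof of Theorem~\ref{th:windows}}
We can assume that $\Phi$ is nondecreasing. Choose $m\geq2$ with
$\Delta(m,m-1)>1/2-\varepsilon/2$ and let $w=m-1$, so that $g=2$. Set
$N_{-1}=N_0=1$ and, for $j\geq1$,
\begin{gather*}
d_j=2^j\ ,\qquad L_j=\max\bigl(N_{j-2}^8,(wd_j)^{40wd_j}\bigr)\ ,\\
N_j=\max\bigl(2N_{j-1},\Phi(L_{j+1})\bigr)\ .
\end{gather*}
This is a legitimate recursion, because $L_{j+1}$ is determined by
$N_{j-1}$. Let $A$ be given by Proposition~\ref{prop:construction},
applied with $\varepsilon/2$.

Given a large $L$, choose $j$ with $L_j\leq L<L_{j+1}$. Then
$\Phi(L)\leq N_j$, and so $(A-A)\cap[-\Phi(L),\Phi(L)]$ contains no
progression of length $L$ and difference at most $L^{u_j}$. Since $u_j$
tends to infinity with $L$, the theorem follows.
\qed

\section{Sumsets and Bohr sets}
\label{sec:sumsets}

In an inclusion~\eqref{eq:inclusion} with $B$ nonempty, we can fix an
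element of $B$ in each summand after the third and absorb the result
into $t$. It therefore suffices to treat the case $k=3$. We write
$r=\max(|r_1|,|r_2|,|r_3|)$.

\subsection{Proof of Theorem~\ref{th:sumsets}}
Let $A$ and $\gamma<1$ be given by part (2) of Theorem~\ref{th:main},
and let $\eta=(1-\gamma)/(3C)$, where $C$ is the constant of
Theorem~\ref{th:BS}. Let $B$ be a nonempty set
satisfying~\eqref{eq:inclusion}, and for large $N$ set
$$
Y=B\cap[-N,N]\ ,\quad M=2rN+1\ ,\quad\alpha=|Y|/M\ .
$$
The set $t+r_1Y+r_2Y+r_3Y$ is contained in $(A-A)\cap[-4rN,4rN]$. By
Lemma~\ref{lem:FHR}, applied to the sets $r_iY$,
$$
\log(c_0\alpha)+c_0\alpha^3\log M\leq\bigl(\log(4rN)\bigr)^\gamma\ .
$$
Thus either $\alpha\leq1/\log N$ or
$\alpha^3=O\bigl((\log N)^{\gamma-1}\bigr)$. In both cases
$\alpha=O\bigl((\log N)^{-\eta}\bigr)$, which is the first assertion.

Assume now that $r_1=r_2=r_3=1$, and let $\lambda=\log(3/\alpha)$. By
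Theorem~\ref{th:BS},
$$
\frac{\log M}{C\lambda^C}-C\lambda^C\leq\bigl(\log(4N)\bigr)^\gamma\ .
$$
Since $1-C\eta$ exceeds both $\gamma$ and $C\eta$, for large $N$ this
forces $\lambda>2(\log N)^\eta$. Hence
$|Y|\leq9N\exp(-2(\log N)^\eta)$, and the second assertion follows.
\qed

\subsection{Proof of Corollary~\ref{cor:windows}}
Replacing $f(x)$ by $\min(f(x),x)$, we can assume that $f(x)\leq x$.
For each $L$, only finitely many $x$ satisfy $f(x)\leq2^L$, and only
finitely many $n$ satisfy $|J_n|\leq2^L$. Choose an integer
$\Psi(L)\geq1$ such that $[-\Psi(L),\Psi(L)]$ contains all these $x$
and all these $J_n$. Let $A$ be given by Theorem~\ref{th:windows} with
$\Phi(L)=L\Psi(L)$.

Suppose that part (1) fails for a Bohr set $\Lambda$. By
Lemma~\ref{lem:Bohr}, there is $c>0$ such that, for infinitely many
$x$, the set $(A-A)\cap[x,x+f(x)]$ contains a progression of length
$L=\lfloor f(x)^c\rfloor$. For large $x$ its difference is at most
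$f(x)\leq L^{2/c}$. Moreover $f(x)\leq2^L$, and so
$x+f(x)\leq2\Psi(L)\leq\Phi(L)$. This contradicts the choice of $A$.

Suppose that part (2) fails for a set $B$. We apply
Lemma~\ref{lem:FHR} to the sets $r_i(B\cap J_n)$. There is $c>0$ such
that, for infinitely many $n$, the subset
$$
t+r_1(B\cap J_n)+r_2(B\cap J_n)+r_3(B\cap J_n)
$$
of $A-A$ contains a progression of length $L=\lfloor|J_n|^c\rfloor$.
For large $n$ its difference is at most $3r|J_n|\leq L^{2/c}$. Moreover
$|J_n|\leq2^L$, and so its elements have absolute value at most
$|t|+3r\Psi(L)\leq\Phi(L)$. This is again a contradiction.
\qed

\subsection{Proof of Proposition~\ref{prop:positive}}
By F\o lner's theorem~\cite{F}, there is a Bohr neighborhood $\Lambda$
of $0$ such that $E=\Lambda\setminus(A-A)$ satisfies $d^*(E)=0$. Choose
a Bohr neighborhood $\Lambda'$ of $0$ such that every sum of $k$
elements of $\Lambda'$ lies in $\Lambda$. Since $\Lambda'$ has bounded
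gaps, there is $\sigma>0$ such that it contains a proportion at least
$2\sigma$ of every sufficiently long interval. We build the required
sets as increasing unions of finite subsets of $\Lambda'$, starting
from $\{0\}$ and keeping all the sums outside $E$. Note that
$0\notin E$.

For part (1), at step $n$ let $i\equiv n$ modulo $k$, and let $F$ be
the sum of the current sets other than $B_i$. Add to $B_i$ all the
elements of $\Lambda'\setminus(E-F)$ lying in $[-N,N]$. Since $F$ is
finite, $E-F$ has density zero, and we can choose $N\geq n$ so that
there are at least $\sigma(2N+1)$ such elements. Each $B_i$ then has
upper density at least $\sigma$.

For part (2), at step $n$ let $R=k(n+\max_{b\in B}|b|)$, where $B$ is
the current set. Since $E$ has density zero, there is $x\in\N$ such
that $[ix-R,ix+R]$ is disjoint from $E$ for $1\leq i\leq k$. Add
$\Lambda'\cap[x,x+n]$ to $B$. Every new sum of $k$ elements lies in one
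of these $k$ intervals, and the final set satisfies $d^*(B)\geq\sigma$.
\qed

\section{Proof of Theorem~\ref{th:lower}}
\label{sec:lower}

\subsection{Almost periods}
Let $C$ be the constant of Theorem~\ref{th:BS}. Fix $\gamma_1$ with
$\gamma<\gamma_1<1$ and an integer $K\geq1$ such that
\begin{equation}
\label{eq:K}
C\gamma_1^K<(1-\gamma_1)/2\ .
\end{equation}
Set $\varepsilon=1/(14K)$. We assume that $d^*(A)>1/2-\varepsilon$ and
that $A$ admits the exponent $\gamma$, and we derive a contradiction.

Taking a limit of averages over suitable intervals, we obtain a
translation invariant, finitely additive probability measure $\mu$ on
$\Z$ with $\mu(A)>1/2-\varepsilon$. Define
$$
\rho(n)=\mu\bigl(A\,\triangle\,(A+n)\bigr)\ .
$$
Then $\rho(n+n')\leq\rho(n)+\rho(n')$. Let $S=\Z\setminus(A-A)$, which
is nonempty by our assumption. If $s\in S$, then $A+s$ is disjoint from
$A$, and so $\rho(s)=2\mu(A)>1-2\varepsilon\geq12K\varepsilon$. In
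other words,
\begin{equation}
\label{eq:small}
\rho(n)\leq12K\varepsilon\quad\text{implies}\quad n\in A-A\ .
\end{equation}
Furthermore, for $s\in S$ the set $A+s$ fills the complement of $A$ up
to a set of measure less than $2\varepsilon$. Therefore
\begin{equation}
\label{eq:SS}
\rho(s-s')\leq4\varepsilon\quad\text{for all }s,s'\in S\ .
\end{equation}

\subsection{Descent through the scales}
Fix $s_0\in S$, let $N$ be large, and let $|n|\leq N$. There is an
interval of $\ell_A(N)+1$ integers that contains $n$ and is contained
in $[-N,N]$. This interval contains some $s\in S$. Thus we can write
$n=(s-s_0)+n_1$, where
$$
|n_1|\leq\ell_A(N)+|s_0|\leq\exp\bigl((\log N)^{\gamma_1}\bigr)\ .
$$
We repeat this with $n_1$ in place of $n$, and so on, $K$ times in all.
Setting
$$
R=\exp\bigl((\log N)^{\gamma_1^K}\bigr)
$$
and using~\eqref{eq:SS}, we find that for every $|n|\leq N$ there is an
integer $n_K\in[-R,R]$ with $\rho(n-n_K)\leq4K\varepsilon$.

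By the pigeonhole principle, there is an integer $y\in[-R,R]$ such that
the set
$$
Y=\{n-y\colon|n|\leq N,\ \rho(n-y)\leq4K\varepsilon\}
$$
has at least $(2N+1)/(2R+1)$ elements. By~\eqref{eq:small},
$$
Y+Y+Y\subset(A-A)\cap[-6N,6N]\ .
$$
We apply Theorem~\ref{th:BS} to $Y$, with $M=2N+1$ and
$\lambda\leq2(\log N)^{\gamma_1^K}$. By~\eqref{eq:K}, for large $N$ we
have $C\lambda^C\leq(\log N)^{(1-\gamma_1)/2}$, and so
$$
\log\ell_A(6N)\geq
(\log N)^{(1+\gamma_1)/2}-(\log N)^{(1-\gamma_1)/2}
>\bigl(\log(6N)\bigr)^\gamma\ .
$$
This contradicts the assumption that $A$ admits the exponent $\gamma$.
\qed

\end{document}
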